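# A SHORT PROOF OF THE I-LAMM CONTRACTION THEOREM: STATISTICAL ERROR FROM ONE BASIC INEQUALITY

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the main theorem of Fan, Liu, Sun and Zhang on the I-LAMM procedure. The theorem says that each approximately solved reweighted $\ell_1$ program shrinks the estimation error by a fixed factor, down to the oracle level. Earlier proofs enlarge the true support at every stage so that it contains the coordinates with unreliable weights. We keep the support fixed and treat those weights as a perturbation of small Euclidean norm. One inequality then supplies both the cone condition and the error bound, for the first stage and all later ones. Curvature comes from the Maurey–Oliveira sampling argument, which we prove in full. The resulting theorem has smaller constants than the original, and it needs an upper bound only on the diagonal of the Hessian.

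*MSC 2010 subject classifications:* Primary 62J07.

## 1. Introduction.

When a model has many more parameters than observations, a sparse target $\beta^*$ is usually estimated by minimizing a penalized loss

$$\mathcal L(\beta)+\sum_{j=1}^d p_\lambda(|\beta_j|).\tag{1.1}$$

Folded concave choices of $p_\lambda$ [1] avoid the shrinkage bias of the Lasso, but they make (1.1) nonconvex. The local linear approximation [11] replaces (1.1) by a sequence of weighted Lasso problems. For least squares, Zhang [9] showed that the error bound improves geometrically along this sequence, and Huang and Zhang [4] treated general convex losses. Fan, Liu, Sun and Zhang [2] allowed each problem to be solved inexactly and asked for curvature only near $\beta^*$. Their main result, [2, Theorem 4.2], is a contraction inequality for the resulting estimators.

The proof in [2], like that in [9], works with a moving index set. At each stage, the coordinates whose weights have become too small are added to the support. A cone property is proved relative to this set. The remaining coordinates are sorted into blocks, and the cross terms are controlled by a relative covariance bound. The optimality condition is then expanded again to bound the error, and the added coordinates are removed from that bound at the end. Pan, Sun and Zhou [7] streamlined the analysis for Huber regression, taking curvature on a local cone as their starting hypothesis.

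The moving set can be avoided. Suppose that the previous estimate misses $\beta^*$ by more than a threshold in $N$ coordinates. Each of the corresponding weights is wrong by at most $\lambda$, so together they form a perturbation of length at most $\lambda\sqrt N$. The new error $h$ therefore satisfies

$$\langle\nabla\mathcal L(\beta^*+h)-\nabla\mathcal L(\beta^*),h\rangle+\frac\lambda4\|h_{S^c}\|_1\le(B+\lambda\sqrt N)\|h\|_2,\tag{1.2}$$

where $S$ is the true support and $B$ is the error level to be reached. Dropping the first term of (1.2) puts $h$ in a cone. Dropping the second bounds $\|h\|_2$. Markov's inequality then bounds the next value of $N$.

This paper makes three contributions. First, it reduces the proof of [2, Theorem 4.2] to (1.2) and a brief sampling lemma, using no result of [2]. Second, it weakens the eigenvalue condition and improves the constants. Third, it shows by example that the unspecified constant in the eigenvalue condition of [2] must be restricted.

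Section 2 describes the estimators and Section 3 states the theorem. Section 4 contains the entire proof. Section 5 gives two examples, and Section 6 compares the argument with earlier ones.

**Notation:** We write $S=\operatorname{supp}(\beta^*)$ and $s=|S|\ge1$. The restriction of $x\in\mathbb R^d$ to an index set $J$ is $x_J$. A vector is $m$-sparse if it has at most $m$ nonzero entries. Scalar functions act on vectors entrywise, and $\odot$ is the entrywise product. We write $a\vee b$ and $a\wedge b$ for the maximum and minimum.

## 2. Methodology.

The loss $\mathcal L$ is convex and continuously differentiable. Its gradient is differentiable on the ball $\{\beta:\|\beta-\beta^*\|_2\le r\}$.

### 2.1. *Reweighted Programs.*

Fix $\lambda>0$ and a non-increasing function $\mathrm w:[0,\infty)\to[0,1]$. Starting from $\widetilde\beta^{(0)}=0$, stage $\ell\ge1$ computes an approximate solution $\widetilde\beta^{(\ell)}$ of

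$$\min_{\beta}\Big\{\mathcal L(\beta)+\sum_{j=1}^d\lambda\,\mathrm w(|\beta'_j|)\,|\beta_j|\Big\},\tag{2.1}$$

with $\beta'=\widetilde\beta^{(\ell-1)}$.

For $t<0$ we set $\mathrm w(t)=\mathrm w(0)$. This is the smallest monotone extension, so it gives the strongest form of the bounds below. The clause "$\mathrm w(t)=0$ if $t\le0$" in [2, (2.1)] must be a misprint, since together with monotonicity it would force $\mathrm w\equiv0$.

### 2.2. *Approximate Solutions.*

As in [2], a vector $\widetilde\beta$ is *$\varepsilon$-optimal* for (2.1) if some subgradient $\xi\in\partial\|\widetilde\beta\|_1$ satisfies

$$\|\nabla\mathcal L(\widetilde\beta)+\lambda\,\mathrm w(|\beta'|)\odot\xi\|_\infty\le\varepsilon.\tag{2.2}$$

The estimator $\widetilde\beta^{(1)}$ is any $\varepsilon_c$-optimal solution. For $\ell\ge2$, $\widetilde\beta^{(\ell)}$ is any $\varepsilon_t$-optimal solution. I-LAMM finds such points by proximal gradient steps, but neither the solver nor its starting point matters here.

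## 3. Theoretical Results.

### 3.1. *Localized Eigenvalues and Assumptions.*

**Definition 3.1** ([2])**.** The localized sparse eigenvalues $\rho_+(m,r)$ and $\rho_-(m,r)$ are the supremum and infimum of $v^{\mathrm T}\nabla^2\mathcal L(\beta)v$ over $m$-sparse unit vectors $v$ and over $\|\beta-\beta^*\|_2\le r$.

**Assumption 3.1.** For some integer $m\ge2$,

$$\rho_-(m,r)\ge\rho_*>0\qquad\text{and}\qquad\frac{\rho_+(1,r)}{\rho_-(m,r)}\le1+\frac{m-1}{200\,s}.$$

This is weaker than the condition used in [2]. Assumption 4.1 there requires, for an integer $\widetilde s\ge cs$, that

$$\rho_-(2s+2\widetilde s,r)\ge\rho_*>0\qquad\text{and}\qquad\frac{\rho_+(\widetilde s,r)}{\rho_-(2s+2\widetilde s,r)}\le1+\frac{C\widetilde s}{s}.\tag{3.1}$$

The constant $C$ is not specified in that statement, and Example 5.2 shows that it cannot be arbitrary. Its value is fixed in the proof of [2, Lemma E.2], which needs $5\sqrt{Ck/s}\le1/2$ for sets of size $k\le2s$, that is, $C\le1/200$.

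Condition (3.1) implies Assumption 3.1 for every $C\le1/100$ and every $\widetilde s\ge1$. To see this, take $m=2s+2\widetilde s$ and note that $\rho_+(1,r)\le\rho_+(\widetilde s,r)$ and $\widetilde s\le(m-1)/2$.

The condition on the weight function is unchanged from [2].

**Assumption 3.2.** For some $\delta\in(0,1)$, the threshold $u=18\lambda/(\rho_*\delta)$ satisfies $\mathrm w(u)\ge1/2$.

### 3.2. *Statistical Theory.*

Define

$$B(\varepsilon)=\underbrace{\|\nabla\mathcal L(\beta^*)_S\|_2}_{\text{noise on }S}+\underbrace{\varepsilon\sqrt s}_{\text{tolerance}}+\underbrace{\lambda\|\mathrm w(|\beta_S^*|-u)\|_2}_{\text{shrinkage bias}}.$$

**Theorem 3.1** (Contraction to the Oracle Rate)**.** *Let Assumptions 3.1 and 3.2 hold, and let $\varepsilon=\varepsilon_c\vee\varepsilon_t$ satisfy*

$$4\big(\|\nabla\mathcal L(\beta^*)\|_\infty+\varepsilon\big)\le\lambda\le\frac{r\rho_*}{5\sqrt s}.\tag{3.2}$$

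*Then $\|\widetilde\beta^{(\ell)}-\beta^*\|_2\le9\lambda\sqrt s/(2\rho_*)$ for all $\ell\ge1$. For $\ell\ge2$,*

$$\|\widetilde\beta^{(\ell)}-\beta^*\|_2\le\frac2{\rho_*}B(\varepsilon_t)+\frac\delta9\,\|\widetilde\beta^{(\ell-1)}-\beta^*\|_2,\tag{3.3}$$

*and hence, with $C'=9/(4\rho_*)$,*

$$\|\widetilde\beta^{(\ell)}-\beta^*\|_2\le C'B(\varepsilon_t)+2C'(\delta/9)^{\ell-1}\lambda\sqrt s.\tag{3.4}$$

Inequalities (3.3) and (3.4) are the two conclusions of [2, Theorem 4.2], with $\delta/9$ in place of $\delta$. The upper bound on $\lambda$ in (3.2) is milder than the bound $r\rho_*/(18\sqrt s)$ in [2, (4.1)].

When the signals are strong enough for the bias term to vanish and $\varepsilon_t\le n^{-1/2}$, the right side of (3.4) reaches the order $\|\nabla\mathcal L(\beta^*)_S\|_2+\sqrt{s/n}$ after $O(\log(2+\lambda\sqrt n))$ stages.

## 4. Proof of the Main Result.

### 4.1. *Key Lemmas and Proof of the Theorem.*

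Count the badly estimated coordinates of a vector by

$$N(\beta)=\big|\{j:|\beta_j-\beta_j^*|>u\}\big|.$$

Clearly

$$N(0)\le s\qquad\text{and}\qquad u\sqrt{N(\beta)}\le\|\beta-\beta^*\|_2.\tag{4.1}$$

The first lemma describes one stage.

**Lemma 4.1.** *Let Assumptions 3.1 and 3.2 hold, and let $\varepsilon\ge0$ satisfy (3.2). If $N(\beta')\le s$, then every $\varepsilon$-optimal solution $\widetilde\beta$ of (2.1) satisfies*

$$\|\widetilde\beta-\beta^*\|_2\le\frac2{\rho_*}\Big(B(\varepsilon)+\lambda\sqrt{N(\beta')}\Big)\le\frac{9\lambda\sqrt s}{2\rho_*}.$$

Its proof uses Oliveira's transfer principle [6, Lemma 5.1], an application of Maurey's empirical method. See also [5] and [8, Theorem 5.1].

**Lemma 4.2.** *Let $m\ge2$. Suppose that $v^{\mathrm T}Av\ge0$ for all $m$-sparse $v$ and that $A_{jj}\le a$ for all $j$. Then $x^{\mathrm T}Ax\ge-a\|x\|_1^2/(m-1)$ for all $x$.*

PROOF OF THEOREM 3.1. If $N(\widetilde\beta^{(\ell-1)})\le s$, then Lemma 4.1 gives

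$$\|\widetilde\beta^{(\ell)}-\beta^*\|_2\le\frac{9\lambda\sqrt s}{2\rho_*}\le u\sqrt s,$$

so $N(\widetilde\beta^{(\ell)})\le s$ by (4.1). Since $N(0)\le s$, the lemma applies at every stage. By (4.1) again,

$$\frac{2\lambda}{\rho_*}\sqrt{N(\widetilde\beta^{(\ell-1)})}\le\frac{2\lambda}{\rho_*u}\|\widetilde\beta^{(\ell-1)}-\beta^*\|_2=\frac\delta9\|\widetilde\beta^{(\ell-1)}-\beta^*\|_2,$$

which proves (3.3). Iterating (3.3) back to the first stage and using $\sum_{i\ge0}(\delta/9)^i\le9/8$ gives (3.4). $\square$

### 4.2. *Proofs of the Lemmas.*

PROOF OF LEMMA 4.1. Put $h=\widetilde\beta-\beta^*$, which we may assume is nonzero. Write $g=\nabla\mathcal L(\beta^*)$, $\lambda_j=\lambda\mathrm w(|\beta_j'|)$ and $b=B(\varepsilon)+\lambda\sqrt{N(\beta')}$. By (3.2), $B(\varepsilon)\le\frac54\lambda\sqrt s$, and so $b\le\frac94\lambda\sqrt s$. Since $\mathcal L$ is convex, the function

$$\varphi(t)=\langle\nabla\mathcal L(\beta^*+th)-g,\,h\rangle,\qquad0\le t\le1,$$

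is non-decreasing, and $\varphi(0)=0$.

**The basic inequality.** Let $I_j=1$ if $|\beta_j'-\beta_j^*|>u$, and $I_j=0$ otherwise. Then

$$\lambda_j\le\lambda\mathrm w(|\beta_j^*|-u)+\lambda I_j\quad(j\in S),\qquad\quad\lambda_j\ge\frac\lambda2-\lambda I_j\quad(j\notin S).$$

When $I_j=0$, these bounds follow from the monotonicity of $\mathrm w$ and $\mathrm w(u)\ge1/2$. When $I_j=1$, they follow from $0\le\lambda_j\le\lambda$.

Take $\xi$ as in (2.2). We have $|\xi_j|\le1$ for all $j$. For $j\notin S$ we have $h_j=\widetilde\beta_j$, so $\xi_jh_j=|h_j|$. Using also $|g_j|+\varepsilon\le\lambda/4$, we get

$$\begin{aligned}\varphi(1)&\le\sum_j\big\{(|g_j|+\varepsilon)|h_j|-\lambda_j\xi_jh_j\big\}\\&\le\sum_{j\in S}\big\{|g_j|+\varepsilon+\lambda\mathrm w(|\beta_j^*|-u)\big\}|h_j|+\lambda\sum_jI_j|h_j|-\frac\lambda4\|h_{S^c}\|_1.\end{aligned}$$

The Cauchy–Schwarz inequality now gives

$$\varphi(1)+\frac\lambda4\|h_{S^c}\|_1\le b\,\|h\|_2.\tag{4.2}$$

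**Curvature along $h$.** Since $\varphi(1)\ge0$, (4.2) gives $\|h_{S^c}\|_1\le9\sqrt s\|h\|_2$, and hence $\|h\|_1\le10\sqrt s\|h\|_2$.

Let $\rho=\rho_-(m,r)$ and $\|\beta-\beta^*\|_2\le r$. By Assumption 3.1, Lemma 4.2 applies to $A=\nabla^2\mathcal L(\beta)-\rho\,\mathrm{Id}$ with $a=\rho(m-1)/(200s)$. Thus

$$h^{\mathrm T}\nabla^2\mathcal L(\beta)h\ge\rho\|h\|_2^2-\frac{\rho}{200s}\|h\|_1^2\ge\frac{\rho_*}2\|h\|_2^2.\tag{4.3}$$

**The error bound.** Let $\tau=1\wedge(r/\|h\|_2)$. By (4.3), $\varphi'\ge\rho_*\|h\|_2^2/2$ on $(0,\tau)$. Together with (4.2), this gives

$$b\,\|h\|_2\ge\varphi(1)\ge\varphi(\tau)\ge\frac{\rho_*}2\,\tau\|h\|_2^2.$$

Therefore $\|h\|_2\wedge r\le2b/\rho_*\le9\lambda\sqrt s/(2\rho_*)$. The last quantity is less than $r$ by (3.2), so the minimum on the left equals $\|h\|_2$. $\square$

PROOF OF LEMMA 4.2. By homogeneity, assume $\|x\|_1=1$. Let $Y_1,\dots,Y_m$ be independent, each equal to $\operatorname{sign}(x_j)e_j$ with probability $|x_j|$, where $e_j$ is the $j$th coordinate vector. Then $\mathbb EY_i=x$, and $Z=\sum_iY_i$ is $m$-sparse. Hence

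$$0\le\mathbb E\,Z^{\mathrm T}AZ=m(m-1)\,x^{\mathrm T}Ax+m\sum_j|x_j|A_{jj}\le m(m-1)\,x^{\mathrm T}Ax+ma.\qquad\square$$

**Remark 4.1.** When $\mathrm w(0)=1$, the first stage is the ordinary Lasso. One may also start with the ordinary Lasso when $\mathrm w(0)<1$. Lemma 4.1 with $\mathrm w\equiv1$ and $\beta'=0$ then gives the same first-stage bound, and the rest of the proof is unchanged.

## 5. Examples.

The following examples explain the eigenvalue condition and are not needed for the proof. Both use the loss $\mathcal L(\beta)=\frac12(\beta-\beta^*)^{\mathrm T}H(\beta-\beta^*)$, so we omit $r$.

**Example 5.1** (Constant Correlation)**.** Let $H=(1-\theta)\mathrm{Id}+\theta\mathbf 1\mathbf 1^{\mathrm T}$ with $0<\theta<1$ and $d\ge2$. Then $\rho_-(m)=1-\theta$ for $m\ge2$, and $\rho_+(k)=1-\theta+\theta k$ for $k\le d$. Whatever $\widetilde s\le d$ is chosen, (3.1) forces $C\ge s\theta/(1-\theta)$. In contrast, Assumption 3.1 holds for every $m\ge1+200s\theta/(1-\theta)$. Theorem 3.1 therefore covers designs that (3.1) excludes.

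**Example 5.2** (The Constant in (3.1) Cannot Be Arbitrary)**.** Take any $\widetilde s\ge s$, and put $k=2s+4\widetilde s$ and $d=s+k$. Define

$$v=\Big(\mathbf 1_s,\,-\frac sk\mathbf 1_k\Big),\qquad H=\mathrm{Id}-\frac{vv^{\mathrm T}}{\|v\|_2^2},\qquad\beta^*=(M\mathbf 1_s,\,0).$$

We have $\|v\|_2^2=s+s^2/k$, and the $2s+2\widetilde s$ largest squared entries of $v$ sum to $s+s^2/(2k)$. It follows that

$$\rho_+(\widetilde s)\le1,\qquad\frac1{\rho_-(2s+2\widetilde s)}=\frac{2(k+s)}s=6+\frac{8\widetilde s}s\le1+\frac{13\widetilde s}s.$$

So (3.1) holds with $C=13$. Let $\mathrm w$ be the indicator of $[0,u]$, let $\varepsilon_c=\varepsilon_t=0$, and choose $M$ with $(M-\lambda)s/k>u+\lambda$. Then $M>2u$, so $B(0)=0$.

Since $Hv=0$ and $H\mathbf 1=\mathbf 1$, the loss has gradient $-\lambda\mathbf 1$ at

$$\widetilde\beta^{(1)}=\beta^*-\lambda\mathbf 1-(M-\lambda)v.$$

This vector vanishes on $S$ and exceeds $u$ off $S$. It therefore solves the first stage, with $\xi=\mathbf 1$, and the next weights are $\lambda$ on $S$ and zero off $S$.

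The vector $\beta^*-Mv$ also vanishes on $S$ and exceeds $u$ off $S$, and the gradient there is zero. It is thus an exact solution at every stage $\ell\ge2$. Its error $M\|v\|_2$ never decreases, so the contraction property fails.

## 6. Conclusions and Discussions.

The contraction theorem for I-LAMM follows from the single inequality (4.2), a sampling identity, and the monotonicity of one scalar function.

Several ingredients are borrowed. Lemma 4.2 and its proof are due to Oliveira [6]. The monotonicity of $\varphi$ is the fact behind the localization in [2, Lemma F.2]. Zhang [10] tracked badly estimated coordinates in order to prove support recovery, as does the proof of [2, Theorem 4.4]. Cones of the form $\|h\|_1\le l\|h\|_2$ appear in [7]. Perturbations measured in Euclidean norm appear in [7] and in Feng and Zhang [3], who also dispense with upper sparse eigenvalues for concave penalized least squares. Our contribution is to charge the unreliable weights as such a perturbation on the original support, and to derive the whole theorem from the resulting inequality.

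The closest earlier argument that we know is that of [7, Propositions 2.1 and 2.2]. It assumes curvature of the type (4.3), treats the first stage separately, and uses a cone determined by the size of an enlarged support. Our proof is simpler than those of [2] and [7] in three respects.

1. **The support is never enlarged.** The cone condition and the error bound both come from (4.2). No separate cone lemma is needed, and no noise on added coordinates has to be removed afterwards.
2. **The first stage needs no argument of its own.** The only invariant is $N\le s$, and the zero vector satisfies it.
3. **Curvature is derived in a few lines.** The sampling identity replaces the sorting, block decomposition and relative covariance bound of [2, Lemmas E.1 and E.2].

We have treated only the statistical theorem. The iteration counts for the inner solver in [2, Section 4.3] are separate results and are not reproved here. We also have not determined the largest admissible constant in (3.1), which lies between $1/100$ and $13$.
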